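\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A bound of $0.3885$ for the union closed conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every finite union closed set system with at least two sets has an element lying in more than a $0.3885$ fraction of its sets. Independent sampling gives the constant $\frac{3-\sqrt5}{2} \approx 0.38197$, and later refinements raised it to about $0.38289$. Our proof observes a random set through adaptive noisy queries, stops, and draws a second set from the posterior distribution. The bound persists for approximate union closed set systems $\F$ in which at most $c|\F|$ pairs have their union outside $\F$, where $c>0$ is an absolute constant.
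\end{abstract}

\section{Introduction}

This paper concerns Frankl's conjecture on set systems that are closed under unions.

\begin{definition}[Union closed and approximate union closed]
A finite set system $\F$ is \emph{$(1-\eps)$-approximate union closed} if $A \cup B \notin \F$ for at most $\eps|\F|^2$ ordered pairs $(A,B) \in \F^2$. When this holds with $\eps=0$, we call $\F$ \emph{union closed}.
\end{definition}

The conjecture says that a union closed $\F$ with $|\F| \ge 2$ has an element in at least half of its sets. Gilmer \cite{gilmer} proved this with $0.01$ instead of one half, by bounding the entropy of the union of two independent samples. Alweiss, Huang and Sellke \cite{ahs}, Chase and Lovett \cite{cl}, Pebody \cite{pebody} and Sawin \cite{sawin} sharpened his argument to give $\psi = \frac{3-\sqrt5}{2} \approx 0.38197$. Chase and Lovett obtained $\psi-o(1)$ for all $(1-o(1))$-approximate union closed systems, and showed that $\psi$ cannot be improved in that generality.

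Sawin went beyond $\psi$ for union closed systems by using dependent samples. Yu \cite{yu} and Cambie \cite{cambie} evaluated his method at about $0.38234$, and Liu \cite{liu} reached about $0.38271$ under numerically tested hypotheses. The best bounds we know of are the computer-assisted ones of Jiang \cite{jiang} and of Costa and Sadhu \cite{cs}. Both are $0.38288525\ldots$, and both papers show that the inequalities they use cannot give $0.3828853$. We prove the following.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $|\F| \ge 2$ and $\F$ is $(1-c/|\F|)$-approximate union closed, then some element lies in more than a $0.3885$ fraction of the sets of $\F$. In particular, this holds whenever $\F$ is union closed and $|\F| \ge 2$.
\end{theorem}

We deduce it from an inequality that holds for arbitrary distributions.

\begin{theorem}
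\label{thm:entropy}
There is an absolute constant $\eta>0$ with the following property. Let $A$ be a random subset of $[n]$ with $\Pr[i \in A] \le 0.3885$ for all $i$. Then $A$ can be coupled with a random set $B$ of the same distribution so that
$$
H(A \cup B) \ge (1+\eta) H(A).
$$
\end{theorem}

To construct $B$, we search for the elements of $A$. At each step we probe the most likely element not yet found, and a probe detects a true element only with a small probability. Once every unfound element has posterior probability at most $s$, we draw $B$ from the posterior. The next example shows what is gained by varying $s$.

\begin{example}
Suppose $A$ contains each element independently with probability $u<1/2$, and let $0<s \le u$. As the detection probability tends to zero, $A \cup B$ tends to the product distribution with density $u+(1-u)s$. The choice $s=u$ gives independent samples, which lose entropy when $u>\psi$. A sufficiently small $s$ gains entropy.
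\end{example}

In general we bound $H(A \cup B)$, for every $s$, in terms of a single probability measure on $(0,1)$, and then average over $s$. What remains is an inequality in one variable, whose proof needs sixteen values of an explicit function. We do not reach the conjectured $1/2$. A rough calculation, which we have not made rigorous, suggests that the best averaging would give about $0.389$.

\paragraph{Sources of ideas.} The entropy strategy is Gilmer's. Combining independent and dependent samples is due to Sawin, and conditionally independent samples were introduced by Liu. Their couplings are built one coordinate at a time in a fixed order. Our search is in the spirit of stochastic localization \cite{eldan}, and \Cref{search} is a discrete analogue of the mutual information formula for Poisson channels \cite{gsv}. We handle pairs whose union is outside $\F$ as in \cite{cl}.

\section{Preliminaries}

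We use natural logarithms, and write $h(x) = -x\ln x-(1-x)\ln(1-x)$ and $\varphi = \frac{\sqrt5-1}{2}$. Sets are identified with their indicator vectors. From now on
$$
u = 0.3885.
$$
We need two known entropy bounds. The first is a form of Shearer's lemma \cite{cgfs}, and the second is due to Chase and Lovett.

\begin{claim}
\label{known}
Let $A,B$ be independent, identically distributed random subsets of $[n]$. Suppose that for each $i$, either $\Pr[i \in A] \le s$ or $\Pr[i \in A]=1$. Then
$$
H(A \cup B \mid A) \ge (1-s)H(A)
\qquad\text{and}\qquad
H(A \cup B) \ge \frac{1-s}{\varphi} H(A).
$$
\end{claim}

\begin{proof}
Deleting the elements that are always present changes none of these entropies, so assume $\Pr[i \in A] \le s$ for all $i$. For a fixed set $S$, the chain rule gives $H(B \setminus S) \ge \sum_{i \notin S} H(B_i \mid B_{<i})$. Averaging over $S=A$ proves the first bound.

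Claim 4.1 of \cite{cl} states that $H(A \cup B) \ge \frac{p}{2\varphi}(H(A)+H(B))$ for independent $A,B$ that each omit every element with probability at least $p$. (The one-variable inequality behind it is proved in \cite{ahs,boppana}.) Taking $p=1-s$ proves the second bound.
\end{proof}

\section{Analytic claims}

For $a,s \in (0,1)$ define
$$
k(a,s) = \frac{\ln(1-s+s/a)}{\ln(1/a)}.
$$
Clearly $0 \le k \le 1$. The function $\ell_s(x) = \ln(1-s+se^x)$ is convex and vanishes at $0$, so $\ell_s(x)/x$ is nondecreasing for $x>0$. Hence $k(a,s)$ is nonincreasing in $a$.

Our first claim will show that $k$ essentially bounds the fraction of a probe's information that is lost when $A$ is replaced by $A \cup B$.

\begin{claim}
\label{loss}
Let $0<\delta \le 1/2$ and $J(a) = h(\delta a)-a h(\delta)$. If $a,s \in (0,1)$ and $a \le z \le a+s(1-a)$, then $J(a)>0$ and
$$
h(\delta a)-z\,h(\delta a/z) \ge \big(1-2\delta-k(a,s)\big) J(a).
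$$
\end{claim}

\begin{proof}
For $y \in [a,1]$, the derivative of $y \mapsto y\,h(\delta a/y)$ is $-\ln(1-\delta a/y)$, which lies between $\frac{\delta a}{y}$ and $\frac{\delta a}{(1-\delta)y}$. Integrating over $[a,1]$ gives $J(a) \ge \delta a \ln(1/a)>0$. Integrating over $[a,z]$ gives
$$
z\,h(\delta a/z)-a h(\delta) \le \frac{\delta a}{1-\delta}\ln\frac{z}{a} \le \frac{k(a,s)}{1-\delta} J(a) \le \big(k(a,s)+2\delta\big)J(a).
$$
Subtracting this from $J(a)$ proves the claim.
\end{proof}

Next we choose the weight for averaging over $s$. Let $\beta=0.066$, $\kappa=0.29$ and
$$
w(s) = \frac{\beta}{s}+\frac{\kappa}{\sqrt s}.
$$
For $a \in (0,1)$ put
$$
W(a) = 1-u+\int_{\min(a,u)}^u (1-s)w(s)\,ds,
\qquad
K(a) = k(a,u)+\int_0^u k(a,s)w(s)\,ds.
$$

\begin{claim}
\label{weights}
We have $\inf_{0<a<1}\big(W(a)-K(a)\big)>0$.
\end{claim}

\begin{proof}
On $[u,1)$ the function $W$ is constant and $K$ is nonincreasing, so it suffices to consider $a \le u$. Write $a=e^{-x}$, where $x \ge x_0 = \ln(1/u) = 0.94546\ldots$, and regard $W$ and $K$ as functions of $x$. Let
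$$
G = xK = \ell_u(x)+\int_0^u \ell_s(x)w(s)\,ds, \qquad \Phi = xW-G.
$$
We show that $\Phi>0$ on $[x_0,7]$ and that $\Phi \ge 0.033(x-7)^2+0.06$ for $x \ge 7$. Since $W-K=\Phi/x$ is continuous, the claim will follow.

\medskip\noindent\emph{Closed forms.} Let $y=u(e^x-1)$ and $\lambda = 2\kappa\sqrt u = 0.3615126\ldots$. Integration gives
\begin{align}
W &= C+\beta(x+a)-2\kappa\sqrt a\,(1-a/3), \label{eq:W}\\
G &= (1+\lambda)\ln(1+y)+\beta D(y)-2\lambda+2\lambda\,\frac{\arctan\sqrt y}{\sqrt y}, \label{eq:G}
\end{align}
where $C = 1-u-\beta(x_0+u)+\lambda(1-u/3) = 0.838155\ldots$ and $D(y) = \int_0^y \frac{\ln(1+v)}{v}\,dv$. The standard dilogarithm formulas are
$$
D(y) = \sum_{j \ge 1} \frac{(-1)^{j+1}y^j}{j^2} \quad (y \le 1),
\qquad
D(y) = \frac{\pi^2}{6}+\frac{\ln^2 y}{2}-D(1/y) \quad (y \ge 1).
$$

\medskip\noindent\emph{The range $x \ge 7$.} Here $y>425$ and $0<\ln y<\ln(1+y) \le x-0.94$. Also $2\kappa x e^{-x/2} \le 0.123$ and $\lambda\pi/\sqrt y \le 0.056$. So \eqref{eq:W} and \eqref{eq:G} give
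\begin{align*}
xW &\ge 0.838x+0.066x^2-0.123,\\
G &\le 1.362(x-0.94)+0.109+0.033(x-0.94)^2-0.723+0.056.
\end{align*}
Therefore $\Phi \ge 0.033x^2-0.462x+1.686 \ge 0.033(x-7)^2+0.06$.

\medskip\noindent\emph{A bound on $\Phi''$.} We show that $\Phi'' \le 1/8$ for $x \ge x_0$, where primes denote derivatives in $x$. Let
$$
g(s) = s(1-s)w(s) = (1-s)(\beta+\kappa\sqrt s),
$$
and note that $g \ge \beta$ on $(0,u]$. Put $r=\sqrt a$. Since $W'=g(a)$,
$$
(xW)'' = 2g(a)-xP, \qquad\text{where } P = \frac r2\big(\kappa-2\beta r-3\kappa r^2\big).
$$
Now put $m=(1-u)/u = 1.5740\ldots$ and $q = \ell_u'(x) = 1/(1+ma)$. Then
$$
G'' = q(1-q)+\int_0^u \frac{g(s)\,e^x}{(1-s+se^x)^2}\,ds \ge q(1-q)+\beta q.
$$

Suppose first that $a \le 1/4$. Then $P \ge 0$ and $x>4/3$, so
$$
(xW)'' \le 2g(a)-\tfrac43 P = 2\beta+\tfrac43\kappa r-\tfrac23\beta r^2 \le 0.132+0.39r.
$$
Also $q \ge 0.717$, so $q(1-q) = maq^2 \ge 0.809a$, while $\beta q \ge \beta-0.104a$. Hence
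$$
\Phi'' \le 0.066+0.39r-0.7r^2 < 0.121.
$$

Suppose next that $1/4 \le a \le u$. Then $0<x<1.4$ and $r<0.624$. We have $2g(a) \le 2\beta+2\kappa r(1-r^2) < 0.36$ and
$$
2g(a)-1.4P = 2\beta+1.3\kappa r-0.6\beta r^2+0.1\kappa r^3 \le 2\beta+1.3\kappa r < 0.37.
$$
Thus $(xW)''<0.37$. As $0.62 \le q \le 0.718$, we have $G'' \ge q(1+\beta-q) \ge 0.249$. Again $\Phi''<0.121$.

\medskip\noindent\emph{The range $x_0 \le x \le 7$.} Because $\Phi'' \le 1/8$, on an interval of length $d$ the function $\Phi$ is at least its smaller endpoint value minus $d^2/64$. The table evaluates \eqref{eq:W} and \eqref{eq:G} at sixteen points, to five decimals. The last column is $10^5d^2/64$ rounded up, where $d$ is the length of the longest interval adjacent to the point.
$$
\begin{array}{c|c|c|r|r}
x & xW & G & 10^5\,\Phi \text{ exceeds} & \text{required}\\ \hline
x_0 & 0.57815 & 0.57571 & 240 & 102\\
1.2 & 0.78106 & 0.77992 & 110 & 102\\
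1.4 & 0.95548 & 0.95462 & 83 & 63\\
1.6 & 1.14241 & 1.14134 & 104 & 63\\
1.8 & 1.34109 & 1.33952 & 153 & 141\\
2.1 & 1.65933 & 1.65688 & 242 & 141\\
2.4 & 1.99952 & 1.99634 & 315 & 250\\
2.8 & 2.48316 & 2.47959 & 353 & 250\\
3.2 & 2.99692 & 2.99360 & 328 & 250\\
3.6 & 3.53721 & 3.53440 & 277 & 250\\
4.0 & 4.10140 & 4.09878 & 258 & 250\\
4.4 & 4.68760 & 4.68416 & 340 & 250\\
4.8 & 5.29453 & 5.28851 & 598 & 563\\
5.4 & 6.24204 & 6.22714 & 1485 & 1000\\
6.2 & 7.57255 & 7.53248 & 4000 & 1000\\
7.0 & 8.97894 & 8.89335 & 8550 & 1000
\end{array}
$$
In every row the fourth column exceeds the fifth, so $\Phi>0$ on $[x_0,7]$.
\end{proof}

For a probability measure $\rho$ on $(0,1)$ and $0<s \le u$, define
\begin{align*}
\Delta &= 1-u-\int k(a,u)\,d\rho(a),\\
\Delta_s &= (1-s)\,\rho\big((0,s]\big)-\int k(a,s)\,d\rho(a),\\
\Delta_s^* &= 0.6\,\rho\big((0,s]\big)-\int_{(s,1)} k(a,s)\,d\rho(a).
\end{align*}

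\begin{corollary}
\label{alternative}
There are absolute constants $s_0 \in (0,0.01]$ and $\gamma \in (0,1)$ such that, for every $\rho$, at least one of the numbers $\Delta$, $\Delta^*_{s_0}$ and $\Delta_s$ (for $s_0 \le s \le u$) is at least $\gamma$.
\end{corollary}

\begin{proof}
By \Cref{weights}, there is $c_0 \in (0,0.1]$ with $W-K \ge c_0$ on $(0,1)$. Choose $s_0 \le 0.01$ with $\ln 2/\ln(1/s_0) \le c_0/2$. By Fubini's theorem,
$$
\Delta+\Delta^*_{s_0}+\int_{s_0}^u \Delta_s\,w(s)\,ds = \int \Psi(a)\,d\rho(a),
$$
where
$$
\Psi(a) = 1-u-k(a,u)+0.6\cdot\one_{a \le s_0}-k(a,s_0)\one_{a>s_0}+\int_{s_0}^u \big((1-s)\one_{a \le s}-k(a,s)\big)w(s)\,ds.
$$
If $a>s_0$, then $k(a,s_0) \le k(s_0,s_0) \le c_0/2$, and so
$$
\Psi(a) \ge W(a)-K(a)-k(a,s_0) \ge c_0/2.
$$
If $a \le s_0$, then $k \le 1$ gives
$$
\Psi(a) \ge 0.6-u-\int_0^u s\,w(s)\,ds = 0.6-u-\beta u-\tfrac23\kappa u^{3/2} > 0.1.
$$
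Thus $\int \Psi\,d\rho \ge c_0/2$. The total weight used is $M = 2+\int_{s_0}^u w(s)\,ds<\infty$, so $\gamma = c_0/(4M)$ works.
\end{proof}

\section{Proof of the main theorem}

Let $A$ be a random subset of $[n]$ with $H(A)>0$ and $\Pr[i \in A] \le u$ for all $i$. By enlarging the ground set, we may assume that some element never belongs to $A$. Fix $0<\delta \le 1/2$, and let $J$ be as in \Cref{loss}. Note that $J(0)=J(1)=0$.

We first define the search. Let $\xi_0,\xi_1,\ldots$ be independent bits, independent of $A$, each equal to $1$ with probability $\delta$. Initially no element is \emph{found}. At time $t=0,1,\ldots$, having seen the outcomes $O_{<t} = (O_0,\ldots,O_{t-1})$, we do the following.
\begin{enumerate}
\item Let $i_t$ be the unfound element maximizing $\Pr[i \in A \mid O_{<t}]$, with ties going to the smallest element. Let $a_t$ be this maximum.
\item Observe $O_t = \xi_t A_{i_t}$. If $O_t=1$, declare $i_t$ found.
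\end{enumerate}
Found elements belong to $A$, so there is always an unfound element. Both $i_t$ and $a_t$ are functions of $O_{<t}$. A \emph{history} is a value of some $O_{<t}$ that has positive probability.

\begin{claim}
\label{search}
Almost surely $a_t \to 0$. For every history $\sigma$ of length $j$,
$$
H(A \mid O_{<j}=\sigma) = \sum_{t \ge j} \E\big[J(a_t) \mid O_{<j}=\sigma\big].
$$
\end{claim}

\begin{proof}
At most $n$ of the outcomes equal $1$, and $\Pr[O_t=1] = \delta\,\E[a_t]$. So $\sum_t \E[a_t] \le n/\delta$, and $a_t \to 0$ almost surely.

Given $O_{<t}$, the bit $O_t$ has entropy $h(\delta a_t)$, and its conditional entropy given $A$ is $a_t h(\delta)$. Its mutual information with $A$ is therefore $J(a_t)$. By the chain rule, for $N>j$,
$$
H(A \mid O_{<j}=\sigma) = \sum_{t=j}^{N-1} \E\big[J(a_t) \mid O_{<j}=\sigma\big]+H(A \mid O_{<N},\, O_{<j}=\sigma).
$$
At time $N$, every element is either found or has posterior probability at most $a_N$. So the last term is at most $n\,\E[h(\min(a_N,1/2)) \mid O_{<j}=\sigma]$, which tends to zero.
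\end{proof}

Taking $j=0$ shows that
$$
\rho(S) = \frac{1}{H(A)}\sum_{t \ge 0} \E\big[J(a_t)\one_{a_t \in S}\big]
$$
defines a probability measure on $(0,1)$. It records the posterior probabilities at which the search gains its information. Let $\Delta$, $\Delta_s$ and $\Delta_s^*$ refer to this $\rho$.

We now define the couplings. For $0<s \le u$, let $T$ be the first time $t$ with $a_t \le s$, and let $\tau = O_{<T}$. By \Cref{search}, $T$ is almost surely finite. Draw $B^{(s)}$ from the conditional distribution of $A$ given $\tau$, conditionally independently of
$$
\omega = (A,\xi_0,\xi_1,\ldots)
$$
given $\tau$. Then $B^{(s)}$ has the same distribution as $A$. The search itself continues after time $T$, so $\rho$ does not depend on $s$.

\begin{claim}
\label{union}
The following bounds hold:
\begin{align}
H(A \cup B^{(u)}) &\ge (1-2\delta+\Delta)\,H(A), \label{eq:one}\\
H(A \cup B^{(s)}) &\ge (1-2\delta+\Delta_s)\,H(A) && \text{for } 0<s \le u, \label{eq:two}\\
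H(A \cup B^{(s)}) &\ge (1-2\delta+\Delta^*_s)\,H(A) && \text{for } 0<s \le 0.01. \label{eq:three}
\end{align}
\end{claim}

\begin{proof}
Fix $s$, and write $B=B^{(s)}$, $Z = A \cup B$ and $R = H(A \mid \tau)$. Each event $\tau=\sigma$ of positive probability is the event that the search begins with the history $\sigma$. So \Cref{search} gives
\begin{equation}
\label{eq:R}
R = \sum_{t \ge 0}\E\big[J(a_t)\one_{t \ge T}\big] \ge \rho\big((0,s]\big)H(A),
\end{equation}
because $a_t \le s$ implies $t \ge T$. If $s=u$, then $T=0$ and $R=H(A)$.

Given $\tau$, the sets $A$ and $B$ are independent and identically distributed. They contain the elements found before time $T$, and contain each other element with probability at most $s$. The distribution of $B$ given $\omega$ depends only on $\tau$. Hence \Cref{known} gives
\begin{equation}
\label{eq:fibre}
H(Z \mid \omega) = H(Z \mid A,\tau) \ge (1-s)R,
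\qquad
H(Z \mid \tau) \ge \frac{1-s}{\varphi}R.
\end{equation}
An element outside $A$ is never found, so we also have
\begin{equation}
\label{eq:outside}
\Pr[i \in B \mid \omega] \le s \qquad\text{on the event } i \notin A.
\end{equation}

Next we bound the information that one probe gives about $Z$. Fix a history $\sigma$ of length $t$, which may end before or after time $T$, and write $i=i_t$ and $a=a_t$. Suppose $0<a<1$, and let $z = \Pr[i \in Z \mid O_{<t}=\sigma]$. Since $O_{<t}$ is a function of $\omega$, \eqref{eq:outside} gives $a \le z \le a+s(1-a)$. The event $O_t=1$ has conditional probability $\delta a$, and it implies $i \in Z$. Therefore
$$
I(Z;O_t \mid O_{<t}=\sigma) \ge I(Z_i;O_t \mid O_{<t}=\sigma) = h(\delta a)-z\,h(\delta a/z).
$$
Let $\iota_t$ be the value of the left side at $\sigma=O_{<t}$. By \Cref{loss},
\begin{equation}
\label{eq:step}
\iota_t \ge \big(1-2\delta-k(a_t,s)\big)J(a_t).
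\end{equation}
When $a_t \in \{0,1\}$ we read the right side as $0$, and the inequality still holds.

For every $N$, the chain rule gives
$$
H(Z) = I(Z;O_{<N})+H(Z \mid O_{<N}) \ge \sum_{t<N}\E[\iota_t]+H(Z \mid \omega).
$$
Apply \eqref{eq:fibre} and \eqref{eq:step}, and let $N \to \infty$. This yields
$$
H(Z) \ge \Big(1-2\delta-\int k(a,s)\,d\rho(a)\Big)H(A)+(1-s)R.
$$
Now \eqref{eq:two} follows from \eqref{eq:R}, and \eqref{eq:one} follows from $R=H(A)$ when $s=u$.

For \eqref{eq:three} we stop the chain rule at time $T$. Let $\tau_t = O_{<\min(t,T)}$, which is a function of $\tau$. The event $t<T$ is determined by $\tau_t$. Passing from $\tau_t$ to $\tau_{t+1}$ reveals $O_t$ on this event, and reveals nothing otherwise. So
$$
H(Z) \ge I(Z;\tau_N)+H(Z \mid \tau) = \sum_{t<N}\E[\iota_t\one_{t<T}]+H(Z \mid \tau).
$$
By \eqref{eq:R} we have $\sum_t \E[J(a_t)\one_{t<T}] = H(A)-R$. Moreover $t<T$ implies $a_t>s$, and $(1-s)/\varphi>1.6$ for $s \le 0.01$. Applying \eqref{eq:fibre} and \eqref{eq:step} and letting $N \to \infty$, we obtain
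\begin{align*}
H(Z) &\ge (1-2\delta)\big(H(A)-R\big)-H(A)\int_{(s,1)}k(a,s)\,d\rho(a)+1.6R\\
&\ge \Big(1-2\delta-\int_{(s,1)}k(a,s)\,d\rho(a)\Big)H(A)+0.6R.
\end{align*}
Together with \eqref{eq:R}, this proves \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:entropy}]
If $H(A)=0$, take $B=A$. Otherwise let $\gamma$ be as in \Cref{alternative}, and run the search with $\delta=\gamma/4$. By \Cref{alternative} and \Cref{union}, there is an $s$ with
$$
H(A \cup B^{(s)}) \ge (1-2\delta+\gamma)H(A) = (1+\gamma/2)H(A).
$$
So the theorem holds with $\eta=\gamma/2$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Choose $0<c<1/2$ so small that $c+h(c)/\ln 2<\eta$. Suppose that $\F$ satisfies the hypotheses, but every element lies in at most a $u$ fraction of its sets. Let $A$ be uniform on $\F$. \Cref{thm:entropy} provides $B$, also uniform on $\F$, with
$$
H(A \cup B) \ge (1+\eta)\ln|\F|.
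$$
At most $c|\F|$ ordered pairs have their union outside $\F$. Each pair is the value of $(A,B)$ with probability at most $1/|\F|$, because $A$ is uniform. So the event $A \cup B \notin \F$ has probability at most $c$. The union takes at most $|\F|^2$ values on this event and at most $|\F|$ values on its complement. Conditioning on whether the event occurs, and using $|\F| \ge 2$, we get
$$
H(A \cup B) \le h(c)+(1+c)\ln|\F| \le \Big(1+c+\frac{h(c)}{\ln 2}\Big)\ln|\F| < (1+\eta)\ln|\F|.
$$
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahs} R. Alweiss, B. Huang, M. Sellke. Improved lower bound for Frankl's union-closed sets conjecture. Electron. J. Combin. 31(3), P3.35, 2024.

\bibitem{boppana} R. B. Boppana. A useful inequality for the binary entropy function. arXiv:2301.09664, 2023.

\bibitem{cambie} S. Cambie. Better bounds for the union-closed sets conjecture using the entropy approach. arXiv:2212.12500, 2022.

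\bibitem{cl} Z. Chase, S. Lovett. Approximate union closed conjecture. arXiv:2211.11689, 2022.

\bibitem{cgfs} F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer. Some intersection theorems for ordered sets and graphs. J. Combin. Theory Ser. A 43, 23--37, 1986.

\bibitem{cs} S. Costa, A. Sadhu. Beyond Liu's 0.382709 threshold for the union-closed sets conjecture. arXiv:2610.02295, 2026.

\bibitem{eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. Geom. Funct. Anal. 23, 532--569, 2013.

\bibitem{gilmer} J. Gilmer. A constant lower bound for the union-closed sets conjecture. arXiv:2211.09055, 2022.

\bibitem{gsv} D. Guo, S. Shamai, S. Verd\'u. Mutual information and conditional mean estimation in Poisson channels. IEEE Trans. Inform. Theory 54, 1837--1849, 2008.

\bibitem{jiang} Y. Jiang. Entropy bounds and global couplings for union-closed families. arXiv:2609.08291, 2026.

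\bibitem{liu} J. Liu. Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling. arXiv:2306.08824, 2023.

\bibitem{pebody} L. Pebody. Extension of a method of Gilmer. arXiv:2211.13139, 2022.

\bibitem{sawin} W. Sawin. An improved lower bound for the union-closed set conjecture. arXiv:2211.11504, 2022.

\bibitem{yu} L. Yu. Dimension-free bounds for the union-closed sets conjecture. Entropy 25(5), 767, 2023.

\end{thebibliography}
\end{document}
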